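# Device-independent entanglement certification with the error probabilities of trusted devices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowles, Šupić, Cavalcanti and Acín showed that a quantum network can certify every bipartite entangled state device-independently. We show that a network can do so with the same error probabilities as the best trusted joint measurement. Every two-outcome test on an $N$-partite state is converted into a one-round nonlocal game with arbitrarily small loss in completeness and soundness. The device-independent error exponent per copy therefore equals the regularised relative entropy of entanglement. The same games certify the genuine multipartite entanglement and the Schmidt number of every mixed state, and give tight bounds on convex entanglement measures. The original network and the broadcast scenario provably fall short: their exponent can be smaller by a factor proportional to the dimension, and they miss some genuinely multipartite entangled states altogether. The cost is one central party and a large supply of untrusted auxiliary entanglement.

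## Introduction

A certificate of entanglement is only as reliable as the model of the apparatus that produced it. Device-independent tests dispense with this model and use classical inputs and outputs alone. Two questions follow: which states can still be certified, and how many more copies are needed to reach a given confidence?

An ordinary Bell test on one copy misses some entangled states [1]. Bowles, Šupić, Cavalcanti and Acín [2] removed this obstacle by placing the state in a line of four parties. There, self-tested auxiliary sources supply the quantum inputs of a measurement-device-independent witness [3]. Sekatski and Pauwels [4] obtained the same conclusion in the broadcast scenario [5], and Ref. [6] reduced the number of settings in dimension four. These works separate exact correlations from those of separable states, without addressing the optimal error probabilities. They also identify the state only up to partial transpositions. Certification of genuine multipartite entanglement was left open in both [2] and [4], although it is known for pure states [7].

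Self-testing in networks has also advanced. All pure entangled states can be self-tested [8]. A star network can self-test any extremal measurement of its central party, together with the states that this party prepares remotely [9]. These results concern ideal or near-ideal correlations, and do not say how well a limited supply of a given mixed state can be tested.

Here we prove that device independence need not cost any copies of the state. Whatever a trusted joint measurement can establish about entanglement, a single round of a nonlocal game can establish with the same error probabilities, up to an arbitrarily small correction. The protocol of [2] keeps one teleportation outcome in $d^4$ and averages over many rounds. Ours discards no outcome, and catches cheating devices in the very round in which the state is consumed. As in verified delegated computation [10], the real task is hidden among tests.

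Section I develops the self-testing tools. Section II gives the network, the main theorem, its consequences and the comparison with earlier scenarios. The longer proofs are in the appendices.

## I. Self-testing

Consider $N$ laboratories and a central party, the *hub*, sharing a state $|\psi\rangle$. All dimensions are finite but otherwise arbitrary. Any purifying system is given to the hub, and $\sigma$ denotes the reduced state of the laboratories. A bar denotes complex conjugation and $\top$ denotes transposition. An *LOCC instrument* is a family of completely positive maps, summing to a channel, that can be implemented by local operations and classical communication.

In the *reference experiment*, the hub holds $m=m_1+\dots+m_N$ qubits. Each qubit of block $i$ forms a pair $|\Phi^+\rangle$ with a qubit of laboratory $i$. Put $D=2^m$, and let $\mathcal P$ be the set of the $D^2$ Pauli strings $P=P_1\otimes\dots\otimes P_N$.

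### A. Self-testing of a joint measurement

Laboratory $i$ receives a string $P_i$ and measures an unknown Hermitian unitary $\mathsf A_i(P_i)$, with the convention $\mathsf A_i(\mathbb 1)=\mathbb 1$. For a $D\times D$ matrix $O$, define

$$\mathsf A(O)=\frac1D\sum_{P\in\mathcal P}\operatorname{tr}(PO)\bigotimes_i\mathsf A_i(P_i).$$

Let $\{\pi_c\}$ be a projective measurement on $m$ qubits, called the *target*. Form a list of projective measurements $\{\pi_{c|\mu}\}$ containing:

- the target;
- the joint spectral measurement of each commuting pair $P,Q\in\mathcal P$, including $P=Q$;
- the spectral measurement of $(P+Q)/\sqrt2$ for each anticommuting pair.

The hub's inputs form the set $\mathcal Z$ of pairs $z=(\mu,Q)$ with $Q\in\mathcal P$. We put $\pi_{c|z}=Q\pi_{c|\mu}Q$ and write $\star$ for the input $(\text{target},\mathbb 1)$. The hub's actual projectors $\mathsf H_{c|z}$ are unknown. Our Bell operator is

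$$\mathcal B=\frac1{|\mathcal Z|}\sum_{z,c}\mathsf A(\pi_{c|z})\,\mathsf H_{c|z}.$$

Averaging over $Q$ cancels all cross terms between different Pauli strings in $\sum_c\mathsf A(\pi_{c|z})^2$. What remains is $\sum_c\operatorname{tr}(\pi_{c|\mu}^2)/D=1$ times the identity. Hence

$$2(\mathbb 1-\mathcal B)=\frac1{|\mathcal Z|}\sum_{z,c}\big[\mathsf H_{c|z}-\mathsf A(\pi_{c|z})\big]^2.\tag{1}$$

So $\langle\mathcal B\rangle\le1$. Equality holds in the reference experiment with $\mathsf A_i(P_i)=P_i^\top$ and $\mathsf H_{c|z}=\pi_{c|z}$.

Each laboratory will also perform one untested measurement, with outcome $a_i$ in a finite set. Write $a=(a_1,\dots,a_N)$, fix numbers $t(a,c)\in[0,1]$, and put

$$T_a=\sum_c t(a,c)\,\pi_c .$$

We call $(\pi,t)$ a *real reference* if every $T_a$ is a real matrix.

> **Lemma 1.** For every real reference there is a constant $\kappa>0$ with the following property. Given observables $\mathsf A_i(P_i)$ and POVMs $\{\mathsf M_{a_i}\}$, there are instruments $\{\mathcal E_{a_i}\}$ from laboratory $i$ to $m_i$ qubits such that, for every state and all projective measurements of the hub,
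> $$\Big|\sum_{a,c}t(a,c)\langle\mathsf M_a\mathsf H_{c|\star}\rangle-\sum_a\operatorname{tr}[T_a\,\mathcal E_a(\sigma)]\Big|\le\kappa\sqrt{1-\langle\mathcal B\rangle}.$$
> Here $\mathsf M_a=\bigotimes_i\mathsf M_{a_i}$ and $\mathcal E_a=\bigotimes_i\mathcal E_{a_i}$.

The proof is in Appendix A. The lemma is close in purpose to the measurement self-test of [9], and its instruments use the group average of Gowers and Hatami [11]. We will need the fact that they depend neither on the state nor on the hub.

### B. Parallel self-testing in a single round

Let $b_i=\pm1$ be the output of laboratory $i$ on an input $P_i\ne\mathbb 1$. On input $\mathbb 1$, it returns a symbol from some fixed finite alphabet. One run of the Bell test has the *score*

$$w=D\operatorname{tr}(P\pi_{c|z})\prod_{i:\,P_i\neq\mathbb 1}b_i .$$

Then $|w|\le D^2$, and for independent uniform inputs the mean of $w$ is $\langle\mathcal B\rangle$.

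The *parallel test* has $R$ slots and further parameters $s<R$ and $\gamma>0$. The parties do not communicate.

1. The referee secretly draws a uniformly random set $S$ of $s$ slots and a uniformly random slot $j\notin S$. In slot $j$, the laboratories' inputs are $\mathbb 1$ and the hub's input is $\star$. All other inputs are independent and uniform. Each party receives its $R$ inputs together and returns $R$ outputs.
2. After answering, each laboratory is told $j$ and returns $a_i$.
3. The referee rejects if the mean score over $S$ is below $1-\gamma$. Otherwise the referee accepts with probability $t(a,c)$, where $c$ is the hub's output in slot $j$.

A dishonest party may treat all its slots jointly.

> **Lemma 2.** Fix a real reference, the output alphabets and $\epsilon>0$. There are $R,s,\gamma$ such that:
>
> (a) If each slot uses its own copy of the reference experiment, the score check fails with probability at most $\epsilon$.
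>
> (b) For every strategy there are probabilities $p_\lambda$ and products of local instruments $\{\mathcal E_a^\lambda\}$ with
> $$\Pr[\mathrm{accept}]\le\sum_{\lambda,a}p_\lambda\operatorname{tr}[T_a\,\mathcal E^\lambda_a(\sigma)]+\epsilon .$$

The proof, in Appendix B, combines mutual information with Uhlmann's theorem, as in parallel repetition theorems for entangled games [12]. One difficulty is specific to our task. The hub can swap entanglement, so the laboratories may be entangled *conditioned* on passing the check, even when $\sigma$ is separable. The bound in (b) therefore has to involve the unconditioned state.

### C. Aligning reference frames

It remains to choose the reference. Let $T$ be a *test*, that is, an operator $0\le T\le\mathbb 1$ on $\bigotimes_i\mathbb C^{d_i}$. We would like the laboratories to teleport their shares to the hub, which then measures $T$.

Two mismatches stand in the way. The laboratories need not agree on the sign of the imaginary unit, and the hub does not know their teleportation corrections. We handle the first with flag qubits, as in [13]. For the second we use port-based teleportation [14] in the following form.

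**Fact** (Beigi and König [15]). Suppose a sender and a receiver share $\ell$ maximally entangled pairs of dimension $d$, called ports. There is an $\ell$-outcome measurement on the sender's input and her halves such that the channel from the input to the receiver's half of the indicated port is within $4d^2/\sqrt\ell$ of the identity in diamond norm.

Known instantaneous measurement schemes [15,16] assume cooperating parties. In our scheme the whole state passes through each untrusted laboratory, which must be unable to replace it by a more entangled one. Part (a) below guarantees this.

> **Lemma 3.** For every test $T$ and $\epsilon>0$ there is a real reference such that:
>
> (a) For each $a$ there is an LOCC instrument $\{\Gamma_a^0,\Gamma_a^1\}$, from the $N$ blocks of qubits to $\bigotimes_i\mathbb C^{d_i}$, such that for all $\tau\ge0$,
> $$\operatorname{tr}[T_a\tau]\le\operatorname{tr}[T\,\Gamma^0_a(\tau)]+\operatorname{tr}[\bar T\,\Gamma^1_a(\tau)].$$
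>
> (b) There are POVMs $\{M_{a_i}\}$, acting on $\mathbb C^{d_i}$ and the $m_i$ reference qubits of laboratory $i$, such that for every state $\varrho$,
> $$\sum_a\operatorname{tr}\big[(M_a\otimes T_a)\big(\varrho\otimes|\Phi^+\rangle\langle\Phi^+|^{\otimes m}\big)\big]\ge\operatorname{tr}[T\varrho]-\epsilon .$$

The proof is in Appendix C.

## II. Device-independent entanglement certification

A source distributes a state $\varrho$ to parties $A_1,\dots,A_N$. Each $A_i$ shares an auxiliary state with a *relay* $C_i$, and each relay shares an auxiliary state with the hub. Together, $A_i$ and $C_i$ form laboratory $i$. For $N=2$, this is the four-party line of [2], closed into a ring by the hub.

We assume the following.

1. Quantum theory describes all devices.
2. The parties do not communicate during the game, and the referee's randomness is private.
3. The sources are independent and connected as described.

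Only one round is played, so no assumption of identical and independent rounds is needed. Assumption 3 is used only to ensure that the reduced state $\sigma$ of the laboratories consists of $\varrho$ and uncorrelated local states.

### A. Certification protocols

> **Theorem.** For every test $T$ on $\bigotimes_{i=1}^N\mathbb C^{d_i}$ and every $\epsilon>0$, there is a one-round game in this network, with finitely many classical inputs and outputs, such that:
>
> **(Completeness)** There are devices and auxiliary states that, for every $\varrho$, win with probability at least $\operatorname{tr}[T\varrho]-\epsilon$ using one copy of $\varrho$.
>
> **(Soundness)** For arbitrary devices, auxiliary states and source state $\varrho$, of any dimensions, there is an LOCC instrument $\{\Lambda^0,\Lambda^1\}$ with
> $$\Pr[\mathrm{win}]\le\operatorname{tr}[T\,\Lambda^0(\varrho)]+\operatorname{tr}[\bar T\,\Lambda^1(\varrho)]+\epsilon .\tag{2}$$

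The term with $\bar T$ is unavoidable, because conjugating an entire experiment leaves its statistics unchanged. No partial transposition appears.

To define the game, take the reference of Lemma 3 with error $\epsilon/3$. A relay's output on input $\mathbb 1$ is a number in $\{1,\dots,\ell\}$, with $\ell$ fixed below. Then take $R,s,\gamma$ from Lemma 2 with error $\epsilon/3$.

> **Entanglement certification protocol**
>
> (i) **Inputs.** The relays and the hub receive the inputs of step 1 of the parallel test. At the same time, each $A_i$ receives $j$.
>
> (ii) **Outputs.** The relays and the hub return their $R$ outputs. Each $A_i$ returns a list of $\ell$ candidates for $a_i$. The referee sets $a_i$ to the entry selected by the output of $C_i$ in slot $j$.
>
> (iii) **Decision.** The referee applies step 3 of the parallel test.

*Proof of soundness.* A strategy for $A_i$ and $C_i$ is a particular strategy for laboratory $i$ in the parallel test. Lemmas 2(b) and 3(a) give (2) with

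$$\Lambda^f(\varrho)=\sum_{\lambda,a}p_\lambda\,\Gamma^f_a\circ\mathcal E^\lambda_a(\sigma),\qquad f=0,1 .$$

This is an LOCC instrument, since $\sigma$ is obtained from $\varrho$ by appending local states.

*Proof of completeness.* Each slot has its own entangled pairs. The hub follows the reference experiment, and so does each relay on inputs other than $\mathbb 1$.

The pair $A_i,C_i$ implements the POVM of Lemma 3(b) by the method of [15]:

- $A_i$ makes a Bell measurement that teleports her share, uncorrected, into a register of $C_i$ reserved for slot $j$.
- In every slot with input $\mathbb 1$, $C_i$ sends that slot's reserved register and $m_i$ reference qubits to $A_i$ by port-based teleportation with $\ell$ ports. He outputs the port.
- On each port of slot $j$, $A_i$ undoes her own Pauli operator and measures $\{M_{a_i}\}$. She outputs the $\ell$ results.

The two parties act on different systems, so their order is immaterial and no message is needed. Choose $\ell$ so that each port-based teleportation has error at most $\epsilon/3N$. This choice does not depend on $R$.

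The winning probability then falls below $\operatorname{tr}[T\varrho]$ by at most $\epsilon/3$ from Lemma 3(b), $\epsilon/3$ from these teleportations, and $\epsilon/3$ from Lemma 2(a). ∎

Lemma 2 allows $A_i$ and $C_i$ to be one device, provided it learns $j$ only after its first answer. With two exchanges per laboratory, the theorem therefore holds with $N+1$ parties, that is, three in the bipartite case.

### B. Optimal certification of all entangled states

Call a class $\mathcal F$ of $N$-partite states, defined in all local dimensions, *admissible* if it is closed, convex, and preserved by complex conjugation and by local filtering with renormalisation. Examples are the separable states, the biseparable states, the $k$-producible states and the states of Schmidt number at most $k$.

Put $\beta(T)=\max_{\tau\in\mathcal F}\operatorname{tr}[T\tau]$. Suppose an experimenter with trusted joint measurements must accept $\varrho$ with probability at least $1-\alpha$. The least possible probability of accepting a state in $\mathcal F$ is then

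$$\beta_\alpha(\varrho)=\min\{\beta(T):\ 0\le T\le\mathbb 1,\ \operatorname{tr}[T\varrho]\ge1-\alpha\}.$$

For the device-independent analogue, consider the games in our network that can be won with probability at least $1-\alpha$ using $\varrho$. Let $\beta^{\rm DI}_\alpha(\varrho)$ be the infimum, over these games, of the best winning probability attainable with arbitrary devices and a source in $\mathcal F$.

> **Corollary 1.** For every admissible $\mathcal F$, every $\varrho$ and every $0<\alpha<1$,
> $$\beta_\alpha^{\rm DI}(\varrho)=\beta_\alpha(\varrho).$$

*Proof.* A game with fixed devices and auxiliary states defines a test on the source. Running the same devices on states of $\mathcal F$ shows that $\beta^{\rm DI}_\alpha\ge\beta_\alpha$.

For the converse, let the source be $\tau\in\mathcal F$. Then $\Lambda^0(\tau)+\overline{\Lambda^1(\tau)}$ is a state in $\mathcal F$, so (2) gives

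$$\Pr[\mathrm{win}]\le\beta(T)+\epsilon .\tag{3}$$

Take an optimal $T$ and $0<\theta<1$. Apply the theorem to $(1-\theta)T+\theta\mathbb 1$ with $\epsilon=\theta\alpha$. The game is won with probability at least $1-\alpha$ using $\varrho$, and at most $\beta_\alpha(\varrho)+2\theta$ using $\mathcal F$. Let $\theta\to0$. ∎

The first half of the proof applies to every quantum experiment, so no other network can do better.

Now let $\mathcal F$ be the bipartite separable states. The generalised quantum Stein's lemma, formulated in [17] and proved in [18], states that for all $0<\alpha<1$,

$$\lim_{n\to\infty}-\tfrac1n\log\beta_\alpha(\varrho^{\otimes n})=E_R^\infty(\varrho):=\lim_{n\to\infty}\tfrac1n\min_{\tau\ \mathrm{separable}}\mathcal D(\varrho^{\otimes n}\|\tau),$$

where $\mathcal D$ is the relative entropy. Applying Corollary 1 to $\varrho^{\otimes n}$ yields

$$\lim_{n\to\infty}-\tfrac1n\log\beta^{\rm DI}_\alpha(\varrho^{\otimes n})=E_R^\infty(\varrho).\tag{4}$$

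The separable source may correlate its $n$ outputs arbitrarily.

Earlier scenarios cannot reach (4). Call a scenario *unlinked* if each share is processed by its own group of devices, and different groups neither communicate nor share entanglement other than $\varrho$. The line of [2] and the broadcast scenario of [4,5] are unlinked. In such a scenario the test $T$ is a sum of products of positive operators, so its partial transpose $T^\Gamma$ is positive.

A standard data-hiding argument now applies. Let $\mathbb S$ be the swap on $\mathbb C^d\otimes\mathbb C^d$, let $\Phi$ be the maximally entangled projector, and let $\varrho_d=(\mathbb 1-\mathbb S)/[d(d-1)]$ be the antisymmetric state. Then

$$|\varrho_d^\Gamma|=\frac{\mathbb 1+(d-2)\Phi}{d(d-1)}=\Big(1+\frac2d\Big)\tau^\Gamma,\qquad\tau\propto2\,\mathbb 1+(d-2)(\mathbb 1+\mathbb S).$$

The state $\tau$ is separable, because $\mathbb 1+\mathbb S$ is proportional to the Haar average of $|\chi\rangle\langle\chi|^{\otimes2}$. Therefore

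$$\operatorname{tr}[T\varrho_d^{\otimes n}]\le\operatorname{tr}\big[T^\Gamma|\varrho_d^\Gamma|^{\otimes n}\big]=(1+2/d)^n\operatorname{tr}[T\tau^{\otimes n}].$$

Every unlinked protocol thus has exponent at most $\log(1+2/d)$ for this state. By contrast, $E_R^\infty(\varrho_d)\ge\log\sqrt{4/3}$ for all $d$ [19].

The gap is already visible for one copy. With $T=(\mathbb 1-\mathbb S)/2$, our game is won with probability at least $1-\epsilon$ using $\varrho_d$, and at most $\frac12+\epsilon$ using any separable source. An unlinked protocol needs $\Omega(d)$ copies to match this.

### C. Certification of multipartite and high-dimensional entanglement

If $\varrho\notin\mathcal F$, a separating hyperplane gives a test with $\operatorname{tr}[T\varrho]>\beta(T)$. For small $\epsilon$, Eq. (3) is then a linear Bell inequality that holds for $\mathcal F$ and is violated by one copy of $\varrho$.

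> **Corollary 2.** The genuine multipartite entanglement, the entanglement depth and the Schmidt number of every mixed state can be certified device-independently.

This too requires a link between the laboratories. In an unlinked scenario, conjugating all the devices of one group is equivalent to a partial transposition of the source. So if $\varrho^\Gamma\ge0$, the states $\varrho$ and $\varrho^\Gamma$ generate the same set of correlations. Sekatski and Pauwels [4] noted, using the states of [20], that this can hide the Schmidt number. They asked whether genuine multipartite entanglement can still be certified. In general it cannot.

> **Proposition.** There is a genuinely tripartite entangled state on $\mathbb C^3\otimes\mathbb C^5\otimes\mathbb C^4$ whose partial transpose on the first party is a biseparable state. No unlinked scenario certifies its genuine tripartite entanglement.

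The state is constructed in Appendix D.

The theorem also quantifies entanglement. Let $E$ be convex, continuous in each dimension, invariant under conjugation, and non-increasing on average under LOCC. The entanglement of formation, the relative entropy of entanglement and the negativity are examples.

> **Corollary 3.** For every $\varrho$ and $\delta>0$, there are a game and an increasing affine function $f$ with two properties. Every strategy with source $\tau$ satisfies $E(\tau)\ge f(\Pr[\mathrm{win}])$. Some strategy with source $\varrho$ attains $f(\Pr[\mathrm{win}])\ge E(\varrho)-\delta$.

*Proof.* In the dimensions of $\varrho$, the function $E$ has an affine minorant within $\delta/2$ of $E$ at $\varrho$. Write it as $x\operatorname{tr}[T\,\cdot\,]-y$, with $x>0$ and $T$ a test. Apply the theorem with $\epsilon=\delta/4x$.

Use the minorant on the normalised versions of $\Lambda^0(\tau)$ and $\overline{\Lambda^1(\tau)}$. Monotonicity, conjugation invariance and (2) give $E(\tau)\ge x(\Pr[\mathrm{win}]-\epsilon)-y$. Take the right-hand side as $f$. Completeness gives the second property. ∎

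### D. Noise robustness

Soundness does not require a maximal Bell violation, so noise affects only completeness. If the joint auxiliary state is within trace distance $\nu$ of the ideal one, the winning probability drops by at most $\nu$.

A fixed level of noise per auxiliary pair can also be tolerated, given a preparation stage. Before inputs are issued, allow communication inside each laboratory and one-way messages from the relays to the hub. This changes $\sigma$ only by local channels, so (2) still holds. One-way hashing [21] turns Bell-diagonal pairs of entropy below one bit into any required number of arbitrarily good pairs. All the results above then hold with such auxiliary sources.

## III. Discussion and conclusion

When copies of the tested state are the resource being counted, untrusted devices certify entanglement exactly as well as trusted ones. This holds for every state, every number of copies and every admissible class.

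The result does not count auxiliary resources. The number of auxiliary pairs and the sizes of the inputs and outputs grow very quickly with the dimension and with $1/\epsilon$, so the construction is not an experimental proposal. It is open whether tests with small circuits admit games of polynomial size. It is also open whether the relays can be removed while keeping a single exchange of messages.

## Appendix A: Proof of Lemma 1

Put $\delta=1-\langle\mathcal B\rangle$. We write $\approx$ when two vectors or numbers differ by at most $\sqrt\delta$ times a constant depending only on the reference. All operator norms and numbers of terms below are bounded in terms of the reference.

### 1. Self-testing relations

For $O=\sum_co_c\pi_{c|z}$, put $\hat O=\sum_co_c\mathsf H_{c|z}$. By (1),

$$\hat O|\psi\rangle\approx\mathsf A(O)|\psi\rangle.\tag{A1}$$

Operators of the hub commute with those of the laboratories. So if $O$ and $O'$ belong to the same input $z$,

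$$\mathsf A(O')\mathsf A(O)|\psi\rangle\approx\hat O\,\mathsf A(O')|\psi\rangle\approx\hat O\hat O'|\psi\rangle\approx\mathsf A(OO')|\psi\rangle .$$

Apply this to a commuting pair $P,Q$, and to $O=O'=(P+Q)/\sqrt2$ for an anticommuting pair. We obtain

$$\begin{aligned}\mathsf A(P)\mathsf A(Q)|\psi\rangle&\approx\mathsf A(PQ)|\psi\rangle\approx\mathsf A(Q)\mathsf A(P)|\psi\rangle&&\text{if }PQ=QP,\\ \mathsf A(P)\mathsf A(Q)|\psi\rangle&\approx-\mathsf A(Q)\mathsf A(P)|\psi\rangle&&\text{if }PQ=-QP.\end{aligned}\tag{A2}$$

By (A1), each $\mathsf A(P)$ acting on $|\psi\rangle$ can be replaced by a unitary of the hub, and hence so can a bounded product of them. It follows that (A2) may be used anywhere inside such a product: move the factors on the right to the hub, apply (A2), and move them back.

Let $\mathcal W=\{X^uZ^v:u,v\in\{0,1\}^m\}$ be the real Pauli operators, and define the unitaries

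$$\mathsf G(\pm X^uZ^v)=\pm\mathsf A(Z^v)\mathsf A(X^u).$$

These are tensor products of the corresponding local unitaries $\mathsf G_i$. For $g=X^uZ^v$ and $h=X^{u'}Z^{v'}$, Eq. (A2) gives

$$\mathsf G(g)\mathsf G(h)|\psi\rangle\approx(-1)^{u\cdot v'}\mathsf A(Z^{v+v'})\mathsf A(X^{u+u'})|\psi\rangle=\mathsf G(hg)|\psi\rangle .$$

Let $\hat h$ be a unitary of the hub with $\mathsf G(h)|\psi\rangle\approx\hat h|\psi\rangle$. Then $\mathsf G(hg)|\psi\rangle\approx\hat h\,\mathsf G(g)|\psi\rangle$.

If $g$ is symmetric, then $X^u$ and $Z^v$ commute, so $\mathsf G(g)|\psi\rangle\approx\mathsf A(g)|\psi\rangle$. For symmetric $g$ and every $h$, therefore,

$$\langle\mathsf G(h)^\dagger\,\mathsf M_a\,\mathsf G(hg)\rangle\approx\langle\hat h^\dagger\,\mathsf M_a\,\hat h\,\mathsf G(g)\rangle\approx\langle\mathsf M_a\,\mathsf A(g)\rangle.\tag{A3}$$

### 2. Construction of the instruments

Let $D_i=2^{m_i}$, and let $\mathcal W_i$ be the real Pauli operators on $m_i$ qubits. Define the adjoint of $\mathcal E_{a_i}$ by

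$$\mathcal E_{a_i}^\dagger(O)=\frac1{D_i}\operatorname{tr}_1\big[\mathsf J_i^\dagger(O\otimes\mathsf M_{a_i})\mathsf J_i\big],\qquad\mathsf J_i=\frac1{D_i}\sum_{h\in\mathcal W_i}h^\top\otimes\mathsf G_i(h).$$

This map is completely positive. For $g,h,h'\in\mathcal W_i$, the trace $\operatorname{tr}(hgh'^\top)$ equals $\pm D_i$ if $hg=\pm h'$ and vanishes otherwise. Hence

$$\mathcal E^\dagger_{a_i}(g)=\frac1{D_i^2}\sum_{h\in\mathcal W_i}\mathsf G_i(h)^\dagger\,\mathsf M_{a_i}\,\mathsf G_i(hg).$$

Taking $g=\mathbb 1$ gives $\sum_{a_i}\mathcal E^\dagger_{a_i}(\mathbb 1)=\mathbb 1$, so $\{\mathcal E_{a_i}\}$ is an instrument. It is built from the operators of laboratory $i$ alone.

Taking tensor products and using (A3), we find $\operatorname{tr}[g\,\mathcal E_a(\sigma)]\approx\langle\mathsf M_a\mathsf A(g)\rangle$ for symmetric $g\in\mathcal W$. The real symmetric matrix $T_a$ is a linear combination of such $g$. By (A1) with $z=\star$,

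$$\operatorname{tr}[T_a\mathcal E_a(\sigma)]\approx\langle\mathsf M_a\mathsf A(T_a)\rangle\approx\sum_ct(a,c)\langle\mathsf M_a\mathsf H_{c|\star}\rangle .$$

Summing over $a$ proves the lemma. ∎

## Appendix B: Proof of Lemma 2

For (a), the scores in $S$ are independent, with mean $1$ and variance at most $D^4$. By Chebyshev's inequality, the check fails with probability at most $D^4/(s\gamma^2)$.

For (b), let $K$ bound the numbers of inputs and outputs of any party in one slot. After adding local ancillas, we may take all measurements in step 1 to be projective. In step 2, a laboratory applies a POVM that may depend on $j$ and on its earlier inputs and outputs. Let $\lambda=(S,q,j)$, where $q$ lists all inputs in the slots of $S$. Logarithms in this appendix are natural.

### 1. The checked outputs can be produced before the input of slot $j$ is read

Fix $\lambda$ and one of the $N+1$ parties, $k$. Let $\xi$ be its input in slot $j$, and let $y\in\mathcal Y$ be its inputs outside $S\cup\{j\}$. Let $\Pi_{u|\xi,y}$ be the projector for giving the outputs $u$ in $S$. Define the isometry

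$$V_{k,\xi}=|\mathcal Y|^{-1/2}\sum_{y,u}\Pi_{u|\xi,y}\otimes|y\rangle_{Y_k}\otimes|u\rangle_{U_k}.$$

The party keeps $Y_k$, while $U_k$ goes to the referee. Let $\omega_\xi$ be the reduced state of $V_{k,\xi}|\psi\rangle$ on $U_k$ and the systems $E$ of all other parties. It is classical on $U_k$, since the projectors are orthogonal.

Suppose the party's inputs $X=(X_r)_{r\notin S}$ are independent and uniform. Then $\omega_\xi$ is the state of $U_kE$ given $X_j=\xi$. Put $I_j=I(X_j:U_kE)$. Independence of the inputs and $I(X:E)=0$ give

$$\sum_{j\notin S}I_j\le I(X:U_kE)=I(X:U_k|E)\le s\ln K .$$

The quantity $I_j$ is the average of $\mathcal D(\omega_\xi\|\omega)$ over at most $K$ values of $\xi$, where $\omega$ is the average state. So each of these terms is at most $KI_j$.

With $F$ the root fidelity, the Bures distance $\sqrt{2-2F}$ is a metric, and $2-2F\le-2\ln F\le\mathcal D$. Any two of the $\omega_\xi$ are therefore within Bures distance $2\sqrt{KI_j}$.

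Write $\star$ also for a laboratory's input $\mathbb 1$. By Uhlmann's theorem there are unitaries $W_{k,\xi}$ on the party's system and $Y_k$, with $W_{k,\star}=\mathbb 1$, such that

$$\|(V_{k,\xi}-W_{k,\xi}V_{k,\star})|\psi\rangle\|\le2\sqrt{KI_j}.$$

Put $|\phi\rangle=\bigotimes_kV_{k,\star}|\psi\rangle$. Isometries of different parties commute, so these errors add. For every choice of the $\xi_k$,

$$\Big\|\bigotimes_kV_{k,\xi_k}|\psi\rangle-\bigotimes_kW_{k,\xi_k}|\phi\rangle\Big\|\le\eta_\lambda,\qquad\mathbb E_\lambda\,\eta_\lambda\le\eta:=2(N+1)\sqrt{\frac{Ks\ln K}{R-s}}.\tag{B1}$$

### 2. Reduction to one slot

Measure all the registers $U_k$ of $|\phi\rangle$. Let $p(u)$ be the probability of the joint result $u$, and $|\phi_u\rangle$ the remaining state. Let $\chi(u)\in\{0,1\}$ indicate whether the score check is passed. It is determined by $q$ and $u$.

Define a strategy for the Bell test of Section I A as follows. On input $\xi$, party $k$ measures the projectors

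$$W_{k,\xi}^\dagger\Big(\sum_y\Pi'_{o|\xi,y}\otimes|y\rangle\langle y|\Big)W_{k,\xi},$$

where $\Pi'_{o|\xi,y}$ is its original projector for output $o$ in slot $j$. Let $\delta_u=1-\langle\phi_u|\mathcal B|\phi_u\rangle\ge0$ for these measurements.

Let $\{\mathsf M_{a_i}\}$ be the following POVM of laboratory $i$: read $Y_i$, perform the full step 1 measurement with $\xi=\star$, and then perform step 2. None of these operators depends on $u$. Given $\lambda$, the acceptance probability is exactly

$$\sum_up(u)\chi(u)\sum_{a,c}t(a,c)\langle\phi_u|\mathsf M_a\mathsf H_{c|\star}|\phi_u\rangle .$$

Apply Lemma 1 to each $|\phi_u\rangle$, whose reduced state on the laboratories we call $\sigma_u$. The instruments are the same for all $u$. The terms $\operatorname{tr}[T_a\mathcal E_a(\sigma_u)]$ are nonnegative, so removing the factor $\chi(u)$ from them can only increase the bound.

The average $\sum_up(u)\sigma_u$ is the image of $\sigma$ under the local channels $\operatorname{tr}_{U_i}[V_{i,\star}\cdot V_{i,\star}^\dagger]$. Absorb these channels and the local ancillas into the instruments, and call the result $\mathcal E^\lambda_a$. Concavity of the square root gives

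$$\Pr[\mathrm{accept}]\le\mathbb E_\lambda\sum_a\operatorname{tr}[T_a\mathcal E_a^\lambda(\sigma)]+\kappa\sqrt\Delta,\qquad\Delta=\mathbb E_\lambda\sum_up(u)\chi(u)\delta_u.\tag{B2}$$

### 3. Bounding $\Delta$

Consider a modified experiment in which the inputs of slot $j$ are also independent and uniform. Given $\lambda$ and these inputs, the outputs in $S\cup\{j\}$ come from measuring the first vector in (B1). The same measurement on the second vector gives $u$ and the outputs of the one-slot strategy.

These two distributions are within $\eta_\lambda$ in total variation. Let $w_j$ be the score of slot $j$. The variable $\chi\cdot(1-w_j)$ lies in an interval of length $2D^2$. Hence

$$\Delta\le\mathbb E[\chi\cdot(1-w_j)]+2D^2\eta,$$

where the expectation refers to the modified experiment.

In that experiment, the list of all $R$ scores is independent of $(S,j)$. Let $w_S$, $w_{S^c}$ and $w_{\rm all}$ be the mean scores over $S$, over its complement and over all slots. Averaging over $j$, and using $1-w_S\le\gamma$ when $\chi=1$, gives

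$$\mathbb E[\chi\cdot(1-w_j)]=\mathbb E[\chi\cdot(1-w_{S^c})]\le\gamma+\mathbb E|w_S-w_{S^c}| .$$

We have $w_S-w_{S^c}=\frac R{R-s}(w_S-w_{\rm all})$. For a fixed list of scores, the variance of $w_S$ under sampling without replacement is at most $D^4/s$. So for $R\ge2s$,

$$\Delta\le\gamma+\frac{2D^2}{\sqrt s}+2D^2\eta .$$

Choose $\gamma=\epsilon^2/(3\kappa^2)$. Next choose $s$ with $2D^2/\sqrt s\le\gamma$ and $D^4/(s\gamma^2)\le\epsilon$. Finally choose $R\ge2s$ with $2D^2\eta\le\gamma$. Then (a) holds, and $\kappa\sqrt\Delta\le\epsilon$ in (B2) gives (b). ∎

## Appendix C: Proof of Lemma 3

### 1. The reference measurement

Embed each $\mathbb C^{d_i}$ in qubits and extend $T$ by zero. Give each party a flag qubit, put $p=(\mathbb 1+\sigma_y)/2$, and define

$$T'=T\otimes p^{\otimes N}+\bar T\otimes\bar p^{\otimes N}.$$

Then $T'$ is real and $0\le T'\le\mathbb 1$. It acts on a register $F_\emptyset=F^1\cdots F^N$ of total dimension $d$.

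Choose $\ell$ with $4Nd^2/\sqrt\ell\le\epsilon$, and let $v$ range over strings with letters in $\{1,\dots,\ell\}$. Block $i$ of the hub consists of:

- the register $F^i$;
- a register $E_v$ for each string of length $i-1$;
- a register $F_v$ for each string of length $i$.

Each $E_v$ and $F_v$ is a copy of $F_\emptyset$. A prime denotes the partner register held by the laboratory. Label the Bell basis of two such registers by real Pauli operators, $|\Phi_g\rangle=(\mathbb 1\otimes g)|\Phi_{\mathbb 1}\rangle$.

The hub goes through the strings $v$ of length less than $N$, shortest first. For each, it measures $F_vE_v$ in the Bell basis, obtains $h$, and applies $h^\top$ to each of $F_{v1},\dots,F_{v\ell}$. It then measures the observable $T'$ on every $F_v$ with $|v|=N$. Each register is measured once, by projectors chosen according to earlier results. The overall measurement $\{\pi_c\}$ is therefore projective.

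The outcome $a_i$ is a function from strings of length $i-1$ to letters. It defines a path $v_1=a_1(\emptyset)$, $v_2=a_2(v_1)$, and so on. Let $t(a,c)$ be the eigenvalue of $T'$ found on $F_{v_1\dots v_N}$.

### 2. Proof of (a) and of reality

Fix $a$. Operations off the path have no influence on the result at its end.

One step along the path acts on three registers $F_v$, $E_v$ and $F_{vv_i}$. Its Kraus operator $K_h$ for the Bell outcome $h$ satisfies

$$K_h\,|\chi\rangle|\Phi_g\rangle=\frac1d\,h^\top gh\,|\chi\rangle=\pm\frac1d\,g|\chi\rangle,$$

with the sign set by whether $g$ and $h$ commute. As functions of $h$, the signs for different $g$ are orthogonal. After summing over $h$, the step is thus the channel that measures $E_vF_{vv_i}$ in the Bell basis and applies the result $g$ to the input (compare [22]). Composing the $N$ steps gives

$$T_a=\sum_{g_1,\dots,g_N}(g^\top T'g)^{F_\emptyset}\otimes\bigotimes_{i=1}^N|\Phi_{g_i}\rangle\langle\Phi_{g_i}|^{E_{v_1\dots v_{i-1}}F_{v_1\dots v_i}},\qquad g=g_N\cdots g_1,$$

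with the identity on all other registers. This matrix is real.

The $i$-th Bell measurement in this formula lies inside block $i$, and $g$ is a tensor product over $F^1,\dots,F^N$. The following procedure is therefore LOCC.

1. Each party makes its Bell measurement and announces $g_i$.
2. Each party applies its factor of $g$ to $F^i$ and measures its flag with $\{p,\bar p\}$.
3. Each party tests whether its system lies in $\mathbb C^{d_i}$, and replaces it by a fixed state if not.

Let $\Gamma^1_a$ be the branch in which all flags give $\bar p$, and $\Gamma^0_a$ the sum of the other branches. Mixed flags and replaced systems contribute nothing to $\operatorname{tr}[T_a\tau]$, and contribute nonnegative terms to the right-hand side of (a). The remaining branches contribute equally to both sides. This proves (a).

### 3. Proof of (b)

Laboratory $i$ appends a flag in the state $p$ to its share. It measures the share and flag together with $F^{i\,\prime}$ in the Bell basis, obtaining a real Pauli operator $k_i$. The hub's register $F_\emptyset$ then holds $\varrho\otimes p^{\otimes N}$ conjugated by $\bigotimes_ik_i$.

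For each string $v$ of length $i-1$, the laboratory applies $k_i^\top$ to the $i$-th factor of $E_v'$. It then performs the port-based teleportation measurement on $E'_v$ with ports $F'_{v1},\dots,F'_{v\ell}$. The result is $a_i(v)$. This defines $\{M_{a_i}\}$.

Operations of different parties commute, so we may order them along the path. At step $i$:

1. The hub's Bell measurement moves the state to $E_v'$, up to a Pauli operator $h$.
2. Laboratory $i$ applies $k_i^\top$ and returns the state to $F_{vv_i}$.
3. The hub applies $h^\top$.

Pauli operators commute up to sign. With perfect port-based teleportation, step $i$ would therefore just remove $k_i$. The last register would hold $\varrho\otimes p^{\otimes N}$, on which $T'$ has mean $\operatorname{tr}[T\varrho]$. The $N$ actual teleportations change this mean by at most $4Nd^2/\sqrt\ell\le\epsilon$. ∎

## Appendix D: Proof of the Proposition

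### 1. The state

Take $\mathcal H_A=\mathbb C^3$, $\mathcal H_B=\mathbb C^2\oplus\mathbb C^3$ and $\mathcal H_C=\mathbb C\oplus\mathbb C^3$. We use two orthogonal subspaces of $\mathcal H_B\otimes\mathcal H_C$:

- $\mathcal K$, the antisymmetric subspace of $\mathbb C^3\otimes\mathbb C^3$, identified with $\mathbb C^3$ through an orthonormal basis;
- $\mathcal L=\mathbb C^2\otimes\mathbb C$, with orthonormal basis $b_0,b_1$.

Let $e_0,e_1,e_2$ be the standard basis of $\mathbb C^3$ and $e_3,e_4,e_5$ its Fourier basis. Put $g_k=e_k\otimes\bar e_k\in\mathcal H_A\otimes\mathcal K$.

Viewed as $3\times3$ matrices, the first three $g_k$ span the diagonal matrices and the last three span the circulant ones. These spaces meet only in multiples of the identity. So, up to scale, the only linear relation is

$$\sum_ks_kg_k=0,\qquad s=(1,1,1,-1,-1,-1).\tag{D1}$$

Put $y_0=e_0\otimes b_1$, $y_1=-e_1\otimes b_0$, and $y_k=0$ for $k\ge2$. Let $v_k=g_k+y_k$, and define

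$$\Omega=\sum_{k=0}^5|v_k\rangle\langle v_k|+\frac16\,\mathbb S,\qquad\mathbb S=\sum_{k,l=0}^1|e_k\rangle\langle e_l|\otimes|b_l\rangle\langle b_k| .$$

The vector $\nu=y_0+y_1$ equals $\sum_ks_kv_k$. By Cauchy–Schwarz, $|\nu\rangle\langle\nu|\le6\sum_k|v_k\rangle\langle v_k|$. Since $\mathbb S\ge-|\nu\rangle\langle\nu|$, we get $\Omega\ge0$. Our state is $\Omega/\operatorname{tr}\Omega$.

Each $v_k$ is a product across $A|BC$. The partial transpose of $\mathbb S$ on $A$ is $|\varphi\rangle\langle\varphi|$, where $\varphi=e_0\otimes b_0+e_1\otimes b_1$ is a product across $AB|C$. Hence $\Omega^\Gamma$ is positive and biseparable.

### 2. Two properties of the $g_k$

First, the projectors $|g_k\rangle\langle g_k|$ are linearly independent. Suppose $\sum_k\lambda_k|g_k\rangle\langle g_k|=0$. By (D1), for each vector $x$ the number $s_k\lambda_k\langle g_k|x\rangle$ is independent of $k$. Taking $x$ orthogonal to some $g_l$ but not to $g_k$ shows that $\lambda_k=0$.

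Second, every nonzero product vector $x\otimes z$ in their span is a multiple of some $g_k$. Its off-diagonal entries are circulant, so $x_lz_{l+1}=p$ and $x_{l+1}z_l=q$ for all $l$ modulo 3. Multiplying over $l$ gives $p^3=q^3$.

If $p=0$, the matrix is diagonal of rank one, so it is a multiple of $g_0$, $g_1$ or $g_2$. Otherwise $\zeta=q/p$ is a cube root of unity, $z_l\propto\zeta^l$ and $x_l\propto\zeta^{-l}$. This gives $g_3$, $g_4$ or $g_5$.

### 3. Genuine tripartite entanglement

Suppose that $\Omega=\sum_r|\chi_r\rangle\langle\chi_r|$, with each $\chi_r$ a product across some cut. Each $\chi_r$ lies in the range of $\Omega$. So $\chi_r=\chi_r'+\chi_r''$, with $\chi'_r\in\mathcal H_A\otimes\mathcal K$ and $\chi''_r\in\mathcal H_A\otimes\mathcal L$.

The part $\chi'_r$ is obtained from $\chi_r$ by local projections on $B$ and $C$. If $\chi_r$ is a product across $B|AC$ or $C|AB$, then so is $\chi'_r$. Contracting it with any vector of $A$ then gives a product vector in $\mathcal K$, which must vanish. Hence $\chi'_r=0$ in these cases.

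A term with $\chi'_r\ne0$ is therefore a product across $A|BC$. Its part $\chi'_r$ lies in the range of the $\mathcal{KK}$ block of $\Omega$, which is the span of the $g_k$. By the second property, $\chi'_r=c_rg_k$ for some $k$, and then $\chi''_r\in e_k\otimes\mathcal L$. Let $I_k$ be the set of such $r$, and put $y'_k=\sum_{r\in I_k}\bar c_r\chi''_r$.

We now compare the blocks of the two expressions for $\Omega$.

- The $\mathcal{KK}$ block and the first property give $\sum_{r\in I_k}|c_r|^2=1$ for each $k$.
- The $\mathcal{LK}$ block gives $\sum_k|y'_k-y_k\rangle\langle g_k|=0$. By (D1), $y'_k-y_k=s_ky$ for a single vector $y$. This vector lies in both $e_0\otimes\mathcal L$ and $e_1\otimes\mathcal L$, so it is zero and $y_k'=y_k$.
- The $\mathcal{LL}$ block and Cauchy–Schwarz then give
$$\sum_k|y_k\rangle\langle y_k|+\frac16\,\mathbb S=\sum_r|\chi''_r\rangle\langle\chi''_r|\ge\sum_k|y_k\rangle\langle y_k| .$$

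Thus $\mathbb S\ge0$, which contradicts $\mathbb S\nu=-\nu$. ∎
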